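\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\PS}{\operatorname{PS}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\foc}{\mathfrak{foc}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\kk}{\mathbf{k}}
\renewcommand{\leq}{\leqslant}
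\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Equivariant weight identities for fusion systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kessar, Linckelmann, Lynd and Semeraro attached three integers $\m$, $\m^*$, $\kk$ to a saturated fusion system with a compatible family of cohomology classes. They showed that these are equal if Alperin's weight conjecture holds, and that conjecture has since been proved. We show that the equalities hold equivariantly with respect to automorphisms of the fusion system, Galois automorphisms of $p$-power roots of unity, the centre, and the linear characters. The equality $\m^*=\kk$ lifts to an equivariant bijection. The equality $\m=\kk$ lifts to an identity of traces, and for odd $p$ to a Galois-equivariant bijection. For blocks this gives a Galois refinement of the summed ordinary weight conjecture.
\end{abstract}

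\maketitle

\section{Introduction}

Let $p$ be a prime and $k$ an algebraically closed field of characteristic $p$. Let $\F$ be a saturated fusion system on a finite $p$-group $S$, and let $\alpha$ be an $\F$-compatible family of classes $\alpha_Q\in H^2(\Out_\F(Q),k^\times)$, indexed by the $\F$-centric subgroups $Q$. Every block of a finite group algebra provides such a triple, through its defect group, its fusion system and its K\"ulshammer--Puig classes. Kessar, Linckelmann, Lynd and Semeraro \cite{KLLS} associate with $(S,\F,\alpha)$ three integers, each modelled on the number of ordinary irreducible characters of a block. We recall them by way of the sets which they count. Our notation for fusion systems is that of \cite{AKO}.

For $Q$ centric, let $\N_Q$ be the set of chains $\sigma=(1=X_0<\dots<X_m)$ of $p$-subgroups of $\Out_\F(Q)$ with every $X_i$ normal in $X_m$, and put $|\sigma|=m$. Let $Q^{\cl}$ be the set of conjugacy classes of $Q$. Consider the following sets of $\F$-isomorphism classes of tuples:
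\begin{align*}
\K&=\{(Q,x,V)\mid x\in Z(Q)\}/\F,\\
\M&=\{(Q,\sigma,\mu,V)\mid \sigma\in\N_Q,\ \mu\in\Irr(Q)\}/\F,\\
\M^*&=\{(Q,\sigma,[x],V)\mid \sigma\in\N_Q,\ [x]\in Q^{\cl}\}/\F.
\end{align*}
In each case $Q$ is centric and $V$ is a projective simple $k_\alpha I$-module, taken up to isomorphism, where $I$ is the stabiliser in $\Out_\F(Q)$ of the entries between $Q$ and $V$. We call the elements of $\M$ \emph{ordinary weights}. The subscripts $+$ and $-$ select the tuples with $|\sigma|$ even and odd, respectively. The three integers are
\[
\m(\F,\alpha)=|\M_+|-|\M_-|,\qquad \m^*(\F,\alpha)=|\M^*_+|-|\M^*_-|,\qquad \kk(\F,\alpha)=|\K|.
\]
The number of elements of $\K$ with $x=1$ is the number of weights $\w(\F,\alpha)$. More generally, the number with $x$ in a given $\F$-class is $\w(C_\F(x),\alpha(x))$, where $x$ is taken from a set $[S/\F]$ of fully centralised representatives \cite[Lemma 5.7]{KLLS}.

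The main results of \cite{KLLS} are that $\m^*=\kk$, and that $\m=\m^*$ if Alperin's weight conjecture (AWC) holds. A proof of AWC for all blocks has been given in the preprint \cite{OpenAI}. Together these yield the numerical equality $\m=\m^*=\kk$, and so settle \cite[Conjecture 2.3]{KLLS}.

\medskip
For blocks, counting conjectures are expected to respect central characters and automorphisms \cite{Dade}, as well as Galois action \cite{Navarro04}. We prove refinements of this kind for arbitrary triples. Put
\[
Z=Z(\F),\qquad \Lambda=\Irr(S/\foc(\F)),\qquad \Gamma=(\mathbb Z/|S|\mathbb Z)^\times,
\]
and let $\Aut(S,\F)$ be the group of fusion preserving automorphisms of $S$. A pair $(u,r)\in\Aut(S,\F)\times\Gamma$ permutes $S$ by $x\mapsto u(x)^r$, and thereby acts on the groups $Z$ and $\Lambda$. By an \emph{action} of a finite group $A$ on $\F$ we mean a homomorphism
\[
A\longrightarrow (Z\times\Lambda)\rtimes(\Aut(S,\F)\times\Gamma),\qquad a\longmapsto(z_a,\lambda_a;u_a,r_a).
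\]
The element $a$ moves group elements by $x\mapsto z_au_a(x)^{r_a}$. It moves characters by the automorphism $u_a$, the Galois automorphism determined by $r_a$, and multiplication by $\lambda_a$. If $\alpha$ is \emph{$A$-compatible} (Definition \ref{d:comp}), then $\K$, $\M_\pm$ and $\M^*_\pm$ are $A$-sets. This is no restriction on $\alpha$ when all $u_a$ are trivial, and no restriction on the action when $\alpha=0$.

\begin{Thm}\label{t:A}
Let $A$ act on $\F$ and let $\alpha$ be an $A$-compatible family. There is an $A$-equivariant bijection
\[
\M^*_+\ \longrightarrow\ \M^*_-\sqcup\K
\]
which preserves the $\F$-conjugacy class of $x$.
\end{Thm}

For $\xi=(Q,\sigma,\mu,V)\in\M$ put $|\xi|=|\sigma|$, and let $\omega_\xi=\omega_\mu$ be the linear character of $Z$ lying under $\mu$. For $\kappa=(Q,x,V)\in\K$ put $x_\kappa=x$. Superscripts denote fixed points.

\begin{Thm}\label{t:B}
Let $A$ act on $\F$ and let $\alpha$ be an $A$-compatible family. For every $a\in A$ we have
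\[
\sum_{\xi\in\M^a}(-1)^{|\xi|}\,\omega_\xi(z_a^{-1})=\sum_{\kappa\in\K^a}\lambda_a(z_a^{-1}x_\kappa).
\]
\end{Thm}

The case $A=1$ of these theorems is the equality $\m=\m^*=\kk$. Theorem \ref{t:A} is independent of AWC. Theorem \ref{t:B} and its corollaries use it, in the form of Theorem \ref{t:AWC}.

\begin{Cor}\label{c:cyclic}
Let $A$ act on $\F$ through $\Aut(S,\F)\times\Gamma$, and let $\alpha$ be $A$-compatible. Then $|\M_+^a|-|\M_-^a|=|\K^a|$ for all $a\in A$. If $A$ is cyclic, then $\M_+\cong\M_-\sqcup\K$ as $A$-sets.

In particular, if $p$ is odd, then $\M_+\cong\M_-\sqcup\K$ as $\Gamma$-sets for every $\F$-compatible family $\alpha$.
\end{Cor}

Thus, for odd $p$, the signed number of ordinary weights with any prescribed Galois stabiliser is non-negative, and the signed number of Galois-fixed ordinary weights is at least $\w(\F,\alpha)$. There is a similar statement for central characters. For $\omega\in\Irr(Z)$, let $\m(\F,\alpha\mid\omega)$ be the sum of $(-1)^{|\xi|}$ over those $\xi\in\M$ with $\omega_\xi=\omega$.

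\begin{Cor}\label{c:central}
Let $\alpha$ be any $\F$-compatible family.
\begin{enumerate}
\item For $\omega\in\Irr(Z)$, the integer $\m(\F,\alpha\mid\omega)$ is the number of $Z$-orbits on $\K$ whose stabilisers lie in $\ker\omega$. In particular $\m(\F,\alpha\mid\omega)\geq\w(\F,\alpha)>0$.
\item We have
\[
|\M_+/\Lambda|-|\M_-/\Lambda|=\sum_{x\in[S/\F]\cap\foc(\F)}\w(C_\F(x),\alpha(x)).
\]
\end{enumerate}
\end{Cor}

If the triple is realised by a block $B$, then $\Gamma$ acts on $\Irr(B)$ through the Galois automorphisms which fix all $p'$-roots of unity.

\begin{Cor}\label{c:block}
Let $(S,\F,\alpha)$ be realised by a block $B$. Then $|\Irr(B)^r|=|\M_+^r|-|\M_-^r|$ for every $r\in\Gamma$. If $p$ is odd, then $\M_+\cong\M_-\sqcup\Irr(B)$ as $\Gamma$-sets.
\end{Cor}

For $r=1$ this is the summed form of the ordinary weight conjecture, which Robinson deduced from AWC \cite{Robinson96,Robinson04}. For odd $p$ and a generator $r$ of $\Gamma$, it counts the $p$-rational characters of $B$.

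One might hope for an equivariant bijection $\M_+\cong\M_-\sqcup\K$ for all $A\leq\Aut(S,\F)\times\Gamma$. This is false at every prime, and for $p=2$ it is false already for $A=\Gamma$. We also show that the equality $\m=\kk$ implies the block-free form of AWC for twisted group algebras. This explains the dependence on AWC which is remarked upon in \cite{KLLS}. Two questions are left open. We do not know whether a bijection exists for all $p'$-groups $A$. Nor do our results separate characters by defect, so they do not decide the conjecture that $\m(\F,\alpha,d)\geq0$ for all $d$ \cite[Conjecture 2.5]{KLLS}.

\medskip
Section \ref{s:back} contains background material, and Section \ref{s:comp} defines the actions on $\K$, $\M$ and $\M^*$. Theorem \ref{t:A} is proved in Section \ref{s:A}, by a shortened form of the chain pairing in \cite[Sections 5 and 6]{KLLS}, which was itself modelled on \cite{Robinson96}. Sections \ref{s:tow} and \ref{s:B} prove Theorem \ref{t:B}. They follow the plan of \cite[Section 7]{KLLS}, but replace the lemma of Robinson used there by a trace formula and the Glauberman correspondence. Section \ref{s:block} treats blocks, and Section \ref{s:ex} contains the counterexamples and the converse.

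\section{Background material}\label{s:back}

Let $G$ be a finite group and $e$ a central idempotent of $kG$. A \emph{weight} of $kGe$ is a pair $(R,V)$, where $R$ is a $p$-subgroup of $G$ and $V$ is a projective simple $k[N_G(R)/R]$-module with $\Br_R(e)V=V$. Summing \cite[Theorem 1.1]{OpenAI} over the blocks in $e$ gives the following.

\begin{Thm}[AWC]\label{t:AWC}
The number $\ell(kGe)$ of simple $kGe$-modules equals the number of $G$-classes of weights of $kGe$.
\end{Thm}

A class $\alpha\in H^2(G,k^\times)$ can be realised by a central extension $\widehat G$ of $G$ by a cyclic $p'$-group $Y$ and a primitive idempotent $e\in kY$. This means that $k_\alpha H\cong k\widehat He$ for all $H\leq G$, where $\widehat H$ is the preimage of $H$ \cite[Proposition 4.9]{KLLS}. Let $\PS(G,\alpha)$ be the set of isomorphism classes of projective simple $k_\alpha G$-modules. It is empty if $O_p(G)\neq1$ \cite[Lemma 4.11]{KLLS}. If $G\trianglelefteq\widetilde G$ and $\alpha$ is defined on $\widetilde G$, then $\PS(G,\alpha)$ is a $\widetilde G/G$-set, whose isomorphism type depends only on the class $\alpha$. Inflation from the quotient by a normal $p$-subgroup is an isomorphism on $H^2(-,k^\times)$, and we use it without comment.

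\begin{Lem}\label{l:fusion}
Let $\F$ be saturated.
\begin{enumerate}
\item For $T\leq S$ there is a morphism $\psi\colon N_S(T)\to S$ in $\F$ with $\psi(T)$ fully normalised, hence fully centralised and fully automised.
\item Let $Q\trianglelefteq P$ and $Q'\trianglelefteq P'$ be centric. An $\F$-isomorphism $Q\to Q'$ which carries $\Out_P(Q)$ onto $\Out_{P'}(Q')$ extends to an $\F$-isomorphism $P\to P'$. Two such extensions differ by conjugation with an element of $Z(Q)$.
\end{enumerate}
\end{Lem}

\begin{proof}
See \cite[I.2.5 and I.2.6]{AKO}, \cite[Lemma 3.4]{KLLS} and \cite[A.8]{BLO}.
\end{proof}

\begin{Lem}[Glauberman]\label{l:glaub}
Let $\eta$ be an automorphism of $p'$-order of a $p$-group $Q$, and put $C=C_Q(\eta)$.
\begin{enumerate}
\item Intersection with $C$ is a bijection $(Q^{\cl})^\eta\to C^{\cl}$.
\item There is a bijection $\Irr(Q)^\eta\to\Irr(C)$ which sends $\mu$ to a constituent of $\mu|_C$. It commutes with automorphisms of $Q$ centralising $\eta$, with Galois conjugation, and with multiplication by $\eta$-stable linear characters.
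\end{enumerate}
\end{Lem}

\begin{proof}
The bijections are \cite[Corollary 13.10 and Theorem 13.1]{Isaacs}. The second is the composite of the correspondences for the Sylow subgroups of $\langle\eta\rangle$, taken in succession. For a Sylow $q$-subgroup it selects the unique constituent whose multiplicity is prime to $q$. This description is invariant under the three operations.
\end{proof}

Let $G\trianglelefteq\widetilde G$. Write $\PP^m$ for the $\widetilde G$-set of chains $1=X_0<\dots<X_m$ of $p$-subgroups of $G$. Write $\N^m$ for the subset of \emph{normal} chains, those with all $X_i\trianglelefteq X_m$. The following pairings go back to \cite{KR}.

\begin{Lem}\label{l:pair}
Each of the following sets has a $\widetilde G$-equivariant involution which changes the length of the chain by one:
\begin{enumerate}
\item the set of chains which are not normal;
\item the set of pairs $(\sigma,R)$, where $R\neq1$ is a $p$-subgroup of $G$ normalising the chain $\sigma$.
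\end{enumerate}
The second involution fixes $R$.
\end{Lem}

\begin{proof}
In (2), let $i$ be largest with $R\nleq X_i$. Delete $X_iR$ from $\sigma$ if it occurs, necessarily as $X_{i+1}$, and insert it after $X_i$ otherwise. This does not change $i$, so it is an involution.

In (1), the group $X_m$ is non-abelian, and we apply the same rule with $R=\Phi(X_m)\neq1$. Here $i<m$, and $X_iR$ is a proper normal subgroup of $X_m$. So the top term is unchanged and the chain remains non-normal.
\end{proof}

\section{Compatible families and symmetries}\label{s:comp}

Let $A$ act on $\F$. For centric subgroups $P$ and $Q$, an \emph{$\F A$-isomorphism of degree $a$} from $P$ to $Q$ is a pair $g=(\varphi,a)$, where $\varphi\colon P\to Q$ is an isomorphism such that $\varphi\circ u_a^{-1}\colon u_a(P)\to Q$ lies in $\F$. Composing both entries makes the centric subgroups into a groupoid. Its morphisms of degree $1$ are the $\F$-isomorphisms. Put $\Out_{\F A}(Q)=\Aut_{\F A}(Q)/\Inn(Q)$. This group contains $\Out_\F(Q)$ as the kernel of the degree map.

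Every centric subgroup contains $Z$ in its centre. The $\F$-isomorphisms between centric subgroups fix $Z$ pointwise and preserve the characters in $\Lambda$. It follows that the formulae
\begin{equation}\label{e:action}
g\cdot x=z_a\varphi(x)^{r_a},\qquad (g\cdot\mu)(\varphi(x)^{r_a})=\lambda_a(\varphi(x)^{r_a})\,\mu(x),
\end{equation}
for $x\in P$ and $\mu\in\Irr(P)$, define actions of the groupoid on elements and on irreducible characters. The first respects conjugacy, and it satisfies
\begin{equation}\label{e:cent}
C_Q(g\cdot x)=\varphi(C_P(x)).
\end{equation}

\begin{Def}\label{d:comp}
An \emph{$A$-compatible family} consists of classes $\alpha_Q\in H^2(\Out_{\F A}(Q),k^\times)$, for $Q$ centric, such that:
\begin{enumerate}
\item every $\F A$-isomorphism $P\to Q$ carries $\alpha_P$ to $\alpha_Q$;
\item if $Q\trianglelefteq P$ are centric, then $\alpha_Q$ and $\alpha_P$ have the same pullback to the stabiliser of $Q$ in $\Aut_{\F A}(P)$.
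\end{enumerate}
\end{Def}

For $A=1$ these are the $\F$-compatible families \cite[Lemma 4.2]{KLLS}. An $A$-compatible family restricts to an $A_0$-compatible family for each $A_0\leq A$. The zero family is always $A$-compatible. If all $u_a$ are trivial, then $\Out_{\F A}(Q)=\Out_\F(Q)\times A$, and every $\F$-compatible family becomes $A$-compatible by inflation. We always use this extension for subgroups of $(Z\times\Lambda)\rtimes\Gamma$.

Consider the groupoid of $\F A$-isomorphisms modulo inner automorphisms. Each of its components is equivalent to a group $\Out_{\F A}(Q)$. By condition (1), the groupoid therefore has a central extension by $k^\times$ which represents $\alpha_Q$ at every object $Q$, and this extension is unique up to isomorphism. Conjugation in it transports modules over twisted group algebras along $\F A$-isomorphisms.

We let $a\in A$ act on the class of a tuple in $\K$, $\M$ or $\M^*$ by applying any isomorphism of degree $a$ with source $Q$, for instance $(u_a|_Q,a)$. Two choices differ by an $\F$-isomorphism, so this is well defined. It is compatible with restriction to subgroups of $A$.

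Let $\widetilde I$ be the stabiliser of $(\sigma,[x])$ in $\Out_{\F A}(Q)$. Put $I=\widetilde I\cap\Out_\F(Q)$, and regard $\widetilde I/I$ as a subgroup of $A$. Then the part of $\M^*$ lying over the $\F A$-class of $(Q,\sigma,[x])$ is the $A$-set
\begin{equation}\label{e:fibre}
A\times_{\widetilde I/I}\PS(I,\alpha_Q).
\end{equation}

\section{Proof of Theorem \ref{t:A}}\label{s:A}

In this section a \emph{pair} $(\tau,x)$ consists of a chain $\tau=(Q_0<\dots<Q_m=P)$ of centric subgroups, all normal in $P$, and an element $x\in Q_0$. An isomorphism of pairs is an $\F A$-isomorphism $g$ of the top terms which matches the chains and satisfies $g\cdot x=x'$.

Let $\widetilde D$ be the automorphism group of $(\tau,x)$, and let $D$ be its subgroup of elements of degree $1$. Put $O=\Aut_{C_{Q_0}(x)}(P)$. Finally, let $\bar\tau\in\N_{Q_0}$ be the chain of the groups $\Out_{Q_i}(Q_0)\cong Q_i/Q_0$.

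\begin{Lem}\label{l:lift}
The map $(\tau,x)\mapsto(Q_0,\bar\tau,[x])$ induces a bijection on $\F A$-classes. The part of $\M^*$ lying over the class of $(Q_0,\bar\tau,[x])$ is isomorphic to
\[
\Omega(\tau,x)=A\times_{\widetilde D/D}\PS(D/O,\alpha_P).
\]
\end{Lem}

\begin{proof}
Given $(Q,\sigma,[x])$, we may conjugate so that $Q$ is fully automised. By Sylow's theorem we may also assume that the top term of $\sigma$ lies in $\Out_S(Q)\cong N_S(Q)/Q$. The preimage of $\sigma$ in $N_S(Q)$ is then a chain $\tau$ with $\bar\tau=\sigma$. So the map is surjective on classes.

Let $(\varphi,a)$ carry $(Q_0,\bar\tau,[x])$ to $(Q_0',\bar\tau',[x'])$. By Lemma \ref{l:fusion}(2), the $\F$-isomorphism $\varphi u_a^{-1}$ extends to $u_a(P)\to P'$. Hence $(\varphi,a)$ extends to $P\to P'$. The extension matches the chains, because $Q_i'$ is the full preimage of $\Out_{Q_i'}(Q_0')$ in $N_S(Q_0')$. After composing with conjugation by an element of $Q_0'$, it sends $x$ to $x'$. So the map is injective on classes, and restriction gives a degree preserving surjection $\widetilde D\to\widetilde I$.

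An element of the kernel has degree $1$ and is inner on $Q_0$. By Lemma \ref{l:fusion}(2) it is conjugation by an element of $Q_0$, and this element centralises $x$. Thus the kernel is $O$. By Definition \ref{d:comp}(2), the classes $\alpha_{Q_0}$ and $\alpha_P$ agree on $\widetilde D$. Now apply \eqref{e:fibre}.
\end{proof}

Let $T$ be the normal closure of $C_P(x)$ in $P$. Call the pair \emph{admissible} if $T\leq Q_0$ and $T$ is centric.

\begin{Lem}\label{l:adm}
If $\Omega(\tau,x)$ is not empty, then $(\tau,x)$ is admissible.
\end{Lem}

\begin{proof}
The hypothesis forces $O_p(D/O)=1$, so $O_p(D)=O$. The group $\Aut_{C_P(x)}(P)=\Inn(P)\cap D$ is a normal $p$-subgroup of $D$, and so lies in $O$. Since $Z(P)\leq C_S(Q_0)\leq Q_0$, we get $C_P(x)\leq Q_0$. As $Q_0\trianglelefteq P$, it follows that $T\leq Q_0$. Note also that $x\in T$, and hence $C_P(T)\leq C_P(x)\leq T$.

Let $U$ be the group of elements of $\Aut_\F(P)$ which are the identity on $T$. For $\psi\in U$ and $v\in P$, the elements $v$ and $\psi(v)$ induce the same automorphism of $T$. Therefore $v^{-1}\psi(v)\in C_P(T)\leq T$. So $U$ acts trivially on $T$ and on $P/T$. It follows that $U$ is a $p$-group which preserves every $Q_i$ and fixes $x$. Since $D$ preserves $T$, the subgroup $U$ is normal in $D$. Thus $U\leq O\leq\Inn(P)$.

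Suppose that $T$ is not centric. As $P\leq N_S(T)$, Lemma \ref{l:fusion}(1) allows us to replace the pair by an isomorphic one in which $T$ is fully centralised. Then $C_S(T)\nleq T$, and hence $C_S(T)\nleq P$. So $P$ is a proper subgroup of the $p$-group $PC_S(T)$, and there is an element $c\in C_S(T)\setminus P$ which normalises $P$. Conjugation by $c$ lies in $U\leq\Inn(P)$. This gives $c\in PC_S(P)=P$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:A}]
By Lemmas \ref{l:lift} and \ref{l:adm}, the $A$-set $\M^*$ is the disjoint union of the sets $\Omega(\tau,x)$ over the classes of admissible pairs. If such a pair has $x\in Z(P)$, then $P=T\leq Q_0$ and so $m=0$. These pairs account exactly for a copy of $\K$ in $\M^*_+$.

Let $(\tau,x)$ be admissible with $x\notin Z(P)$. Then $C_P(x)$ lies in a maximal subgroup of $P$, so $T<P$. Define $\tau'$ by deleting $Q_0$ if $Q_0=T$, and by inserting $T$ below $Q_0$ otherwise. The pair $(\tau',x)$ is admissible, and it has the same $P$ and $T$. By \eqref{e:cent}, the map $(\tau,x)\mapsto(\tau',x)$ commutes with isomorphisms of pairs. It therefore induces an involution on these classes which reverses the parity of $m$.

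By \eqref{e:cent} again, the two pairs have the same groups $\widetilde D$ and $D$. Both have $O=\Aut_{C_P(x)}(P)$. Hence $\Omega(\tau,x)=\Omega(\tau',x)$, and this identification respects the $\F$-class of $x$. Taking the union over all classes gives $\M^*_+\setminus\K\cong\M^*_-$.
\end{proof}

\section{Towards Theorem \ref{t:B}}\label{s:tow}

We first need that AWC is equivariant for a single automorphism. The argument is Clifford theory for weights, of the kind used in \cite{NT}.

\begin{Lem}\label{l:cyclic}
Let $G\trianglelefteq H$ with $C=H/G$ cyclic, and let $e$ be an $H$-stable central idempotent of $kG$. Let $\Omega_1$ be the set of simple $kGe$-modules, and let $\Omega_2$ be the set of $G$-classes of weights of $kGe$. Then $\Omega_1\cong\Omega_2$ as $C$-sets.
\end{Lem}

\begin{proof}
For a finite $C$-set $\Omega$ and $E\leq C$, put
\[
n_E(\Omega)=\sum_{\omega\in\Omega/E}|E_\omega|_{p'}=\frac1{|E|}\sum_{b\in E}\ \sum_{c\in O_{p'}(E)}|\Omega^{\langle b,c\rangle}|.
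\]
The coefficient of $|\Omega^E|$ on the right is positive. By induction, the numbers $n_E(\Omega)$ determine all the $|\Omega^E|$, and hence they determine $\Omega$. Replacing $H$ by the preimage of $E$, we see that it suffices to prove $n_C(\Omega_1)=n_C(\Omega_2)$.

Since $C$ is cyclic, every simple $kG$-module extends to its stabiliser. Clifford theory then gives $n_C(\Omega_1)=\ell(kHe)$. By Theorem \ref{t:AWC}, it remains to show that $kHe$ has $n_C(\Omega_2)$ classes of weights.

We sort the weights $(D,W)$ of $kHe$ by the $H$-class of $R=D\cap G$. Fix $R$. Let bars denote images in $\bar H=N_H(R)/R$, with $\bar G=N_G(R)/R$, and let $\bar e$ be the image of $\Br_R(e)$. We must count the $\bar H$-classes of pairs $(\bar D,W)$ with $\bar D\cap\bar G=1$, where $W$ is a projective simple $k[N_{\bar H}(\bar D)/\bar D]$-module with $\Br_D(e)W=W$. Non-trivial $D$-orbit sums in $kN_H(D)$ annihilate $W$. So the last condition is equivalent to $\Br_{\bar D}(\bar e)W=W$.

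As $\bar H/\bar G$ is abelian, we have $[\bar D,N_{\bar H}(\bar D)]\leq\bar D\cap\bar G=1$. Thus $\bar D$ is central in its normaliser. The modules $W$ therefore correspond to the blocks of $kN_{\bar H}(\bar D)\Br_{\bar D}(\bar e)$ with defect group $\bar D$ \cite[Theorem 9.10]{Navarro98}. By Brauer's first main theorem, these correspond to the blocks of $k\bar H\bar e$ with defect group $\bar D$. As $\bar D$ varies, we obtain the blocks of $k\bar H\bar e$ whose defect groups meet $\bar G$ trivially. These are the blocks which cover a block of $k\bar G\bar e$ of defect zero \cite[Theorem 9.26]{Navarro98}.

The blocks of $k\bar G\bar e$ of defect zero correspond to the weights $(R,V)$ of $kGe$. The sum of the blocks covering that of $V$ is Morita equivalent to a twisted group algebra of $\bar H_V/\bar G$. This group is cyclic, so the twist is trivial and there are $|\bar H_V/\bar G|_{p'}$ such blocks. Finally, $\bar H_V/\bar G$ is the stabiliser in $C$ of the $G$-class of $(R,V)$. Summing over the $H$-classes of $(R,V)$ gives $n_C(\Omega_2)$.
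\end{proof}

For the rest of this section, let $G\trianglelefteq\widetilde G$, suppose that $\widetilde G/G$ is generated by a coset $t$, and let $\alpha\in H^2(\widetilde G,k^\times)$. Let $X$ be a finite $\widetilde G$-set and $f\colon X\to\mathbb C$ a $G$-invariant function. We define three numbers. Each is the sum of $f(x)$ over the $t$-fixed $G$-orbits of tuples of the stated form, with $x\in X$.
\begin{itemize}
\item For $\mathsf z(X,f)$, the tuples are $(x,V)$ with $V\in\PS(G_x,\alpha)$.
\item For $\mathsf l(X,f)$, they are $(x,V)$ with $V$ a simple $k_\alpha G_x$-module.
\item For $\mathsf w(X,f)$, they are $(x,R,V)$ with $R$ a $p$-subgroup of $G_x$ and $V\in\PS(N_{G_x}(R)/R,\alpha)$.
\end{itemize}
On a product $X'\times X$ we evaluate $f$ on the second factor. Let $\mathcal C$ be the set of commuting pairs $(g,h)$ with $g\in t$ and with $h\in G$ of $p'$-order.

\begin{Lem}\label{l:trace}
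There are roots of unity $\epsilon(g,h)$, independent of $X$ and $f$, such that
\[
\mathsf l(X,f)=\frac1{|G|}\sum_{(g,h)\in\mathcal C}\epsilon(g,h)\sum_{x\in X^{\langle g,h\rangle}}f(x).
\]
\end{Lem}

\begin{proof}
Realise $\alpha$ by a central extension of $\widetilde G$ by $Y$ and an idempotent of $kY$, as in Section \ref{s:back}. Let $\theta$ be the corresponding Brauer character of $Y$. Consider the pairs $(x,\hat h)$, where $x\in X$ and $\hat h$ is a $p$-regular element of the preimage of $G_x$. Let $W$ be the space of complex functions $F$ on these pairs which satisfy $F(x,y\hat h)=\theta(y)F(x,\hat h)$ for all $y\in Y$. The group $\widetilde G$ acts on $W$ through its action on $X$ and by conjugation. The function $f$ acts by multiplication.

The irreducible Brauer characters over $\theta$ give a basis of $W^G$. This basis is indexed by the $G$-orbits of pairs $(x,V)$ with $V$ simple, and $t$ permutes it accordingly. Hence
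\[
\mathsf l(X,f)=\operatorname{tr}(ft\mid W^G)=\frac1{|G|}\sum_{g\in t}\operatorname{tr}(fg\mid W).
\]
On the other hand, $W$ is a direct sum of lines indexed by the pairs $(x,h)$ with $h\in G_x$ of $p'$-order, and $\widetilde G$ permutes these lines. If $g$ fixes $(x,h)$, then $g^{-1}\hat hg=y\hat h$ for some $y\in Y$ which depends only on $g$ and $h$. The element $g$ acts on the line by $\epsilon(g,h)=\theta(y)$.
\end{proof}

\begin{Prop}\label{p:dual}
We have
\begin{equation}\label{e:zw}
\sum_m(-1)^m\mathsf z(\N^m\times X,f)=\sum_m(-1)^m\mathsf w(\PP^m\times X,f).
\end{equation}
Moreover, this number depends on $(X,f)$ only through the sums $\sum_{x\in X^{\langle g,h\rangle}}f(x)$ with $(g,h)\in\mathcal C$.
\end{Prop}

\begin{proof}
By Lemma \ref{l:pair}(1), we may replace $\N^m$ by $\PP^m$ on the left. This gives the terms on the right with $R=1$. Lemma \ref{l:pair}(2) provides an equivariant, parity reversing involution on the triples $(\sigma,x,R)$ with $R\neq1$. It fixes $x$ and $R$ and preserves stabilisers, so the remaining terms cancel. This proves \eqref{e:zw}.

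Next we show that $\mathsf w(X,f)=\mathsf l(X,f)$ for every $(X,f)$. Only the $t$-stable orbits $Gx$ contribute. For such an orbit, choose $g\in t$ fixing $x$. The orbit contributes to $\mathsf l(X,f)$ the product of $f(x)$ and the number of $g$-stable simple $k_\alpha G_x$-modules. It contributes to $\mathsf w(X,f)$ the product of $f(x)$ and the number of $g$-stable $G_x$-classes of pairs $(R,V)$. These numbers agree by Lemma \ref{l:cyclic}, applied to the preimages of $G_x\trianglelefteq G_x\langle g\rangle$ in a central $p'$-extension realising $\alpha$.

The last assertion now follows by applying Lemma \ref{l:trace} to the sets $\PP^m\times X$.
\end{proof}

\section{Proof of Theorem \ref{t:B}}\label{s:B}

\begin{Lem}\label{l:fourier}
Let $Q$ be centric and let $g\in\Out_{\F A}(Q)$ have degree $a$. Let $h\in\Out_\F(Q)$ be an element of $p'$-order which commutes with $g$. Then
\[
\sum_{\mu\in\Irr(Q)^{\langle g,h\rangle}}\omega_\mu(z_a^{-1})=\sum_{[x]\in(Q^{\cl})^{\langle g,h\rangle}}\lambda_a(z_a^{-1}x).
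\]
\end{Lem}

\begin{proof}
Lift $h$ to an element $\eta\in\Aut_\F(Q)$ of $p'$-order. By the Schur--Zassenhaus theorem, all such lifts are conjugate under $\Inn(Q)$. We may therefore represent $g$ by a pair $(\varphi,a)$ such that $\varphi$ commutes with $\eta$.

The group $C=C_Q(\eta)$ is $\varphi$-stable and contains $Z$. So \eqref{e:action} defines actions of $g$ on $C^{\cl}$ and on $\Irr(C)$. The two bijections of Lemma \ref{l:glaub} commute with $g$, and they preserve the summands. It therefore suffices to prove that
\begin{equation}\label{e:C}
\sum_{\mu\in\Irr(C)^g}\omega_\mu(z_a^{-1})=\sum_{[x]\in(C^{\cl})^g}\lambda_a(z_a^{-1}x).
\end{equation}

Define a linear operator $L$ on the class functions of $C$ by
\[
(LF)(g\cdot x)=\lambda_a(\varphi(x)^{r_a})F(x).
\]
For $\mu\in\Irr(C)$ we have $(L\mu)(y)=(g\cdot\mu)(z_a^{-1}y)$, that is,
\[
L\mu=\omega_{g\cdot\mu}(z_a^{-1})\,g\cdot\mu.
\]
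For the characteristic function $\delta_{[x]}$ of a class we have
\[
L\delta_{[x]}=\lambda_a\bigl(z_a^{-1}(g\cdot x)\bigr)\,\delta_{[g\cdot x]}.
\]
The two sides of \eqref{e:C} are thus the trace of $L$ computed in two bases.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:B}]
We may assume that $A=\langle a\rangle$. The fixed points of $a$ in $\M$ and in $\M^*$ lie over those $\F$-classes of centric subgroups which are $u_a$-stable. Fix $Q$ in such a class. Put $\widetilde G=\Out_{\F A}(Q)$ and $G=\Out_\F(Q)$, and let $t$ be the coset of elements of degree $a$. The functions
\[
f_1(\mu)=\omega_\mu(z_a^{-1}),\qquad f_2([x])=\lambda_a(z_a^{-1}x)
\]
on $\Irr(Q)$ and $Q^{\cl}$ are $G$-invariant. By Lemma \ref{l:fourier} and Proposition \ref{p:dual},
\[
\sum_m(-1)^m\mathsf z(\N^m\times\Irr(Q),f_1)=\sum_m(-1)^m\mathsf z(\N^m\times Q^{\cl},f_2).
\]

Sum this over the $u_a$-stable classes of $Q$. On the left we obtain the left side of Theorem \ref{t:B}. On the right we obtain the sum of $(-1)^{|\sigma|}\lambda_a(z_a^{-1}x)$ over the $a$-fixed elements of $\M^*$. Since $\lambda_a(z_a^{-1}x)$ depends only on the $\F$-class of $x$, Theorem \ref{t:A} identifies this with $\sum_{\kappa\in\K^a}\lambda_a(z_a^{-1}x_\kappa)$.
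\end{proof}

\begin{proof}[Proof of Corollary \ref{c:cyclic}]
Here $z_a$ and $\lambda_a$ are trivial, so Theorem \ref{t:B} gives the first statement. A finite set with an action of a cyclic group is determined by its permutation character. The group $\Gamma$ is cyclic when $p$ is odd.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:central}]
Take $A=Z$, which acts trivially on $\M$. Theorem \ref{t:B} gives
\[
\sum_{\omega\in\Irr(Z)}\m(\F,\alpha\mid\omega)\,\omega(z^{-1})=|\K^z|\qquad(z\in Z).
\]
So $\m(\F,\alpha\mid\omega)$ is the multiplicity of $\omega^{-1}$ in the permutation character of $\K$. This is the stated number of orbits. The elements of $\K$ with $x=1$ lie in distinct regular orbits. There is at least one of them, because $\Out_\F(S)$ is a $p'$-group. This proves (1).

Now take $A=\Lambda$, which acts trivially on $\K$. Theorem \ref{t:B} gives
\[
|\M_+^\lambda|-|\M_-^\lambda|=\sum_{x\in[S/\F]}\lambda(x)\,\w(C_\F(x),\alpha(x))\qquad(\lambda\in\Lambda).
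\]
Averaging over $\Lambda$ proves (2).
\end{proof}

\section{Blocks}\label{s:block}

Let $B$ be a block of $kG$ which realises $(S,\F,\alpha)$. We normalise the Galois action on $\Irr(B)$ so that $(r\cdot\chi)(x^rs)=\chi(xs)$ whenever $x\in S$ and $s\in C_G(x)$ is $p$-regular.

\begin{proof}[Proof of Corollary \ref{c:block}]
By Corollary \ref{c:cyclic}, it suffices to prove that $|\Irr(B)^r|=|\K^r|$.

Let $\mathcal E$ be the set of $G$-classes of triples $(x,e,\phi)$, where $(x,e)$ is a $B$-Brauer element and $\phi$ is an irreducible Brauer character of $kC_G(x)e$. The group $\Gamma$ acts on $\mathcal E$ by $x\mapsto x^r$. The generalised decomposition matrix of $B$ is an invertible $\Irr(B)\times\mathcal E$ matrix, and it satisfies $d^{x^r}_{r\cdot\chi,\phi}=d^x_{\chi,\phi}$. By Brauer's permutation lemma, $|\Irr(B)^r|=|\mathcal E^r|$.

Define $\mathcal E'$ in the same way, with $\phi$ replaced by a weight of $kC_G(x)e$. Suppose that the class of $(x,e)$ is fixed by $r$, and choose $g\in G$ with ${}^g(x,e)=(x^r,e)$. The $r$-fixed elements of $\mathcal E$ above this class correspond to the $g$-stable Brauer characters. Those of $\mathcal E'$ correspond to the $g$-stable classes of weights. Lemma \ref{l:cyclic}, applied to $C_G(x)\trianglelefteq C_G(x)\langle g\rangle$, gives $|\mathcal E^r|=|\mathcal E'^r|$.

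It remains to identify $\mathcal E'$ with $\K$. A weight $(Q,W)$ of $kC_G(x)e$ has $x\in Z(Q)$. By Clifford theory, $W$ lies over a block $f$ of $kC_G(Q)$, which is unique up to conjugacy and satisfies $(\langle x\rangle,e)\leq(Q,f)$. Moreover, $W$ is induced from a unique projective simple module $W_0$ of $N_G(Q,f)_x/Q$ lying over $f$. Thus $\mathcal E'$ is the set of $G$-classes of tuples $(Q,f,x,W_0)$, with $(Q,f)$ a $B$-Brauer pair and $x\in Z(Q)$.

The existence of $W_0$ forces the image $\bar f$ of $f$ in $k[QC_G(Q)/Q]$ to have defect zero. The $G$-classes of such Brauer pairs correspond to the $\F$-classes of centric subgroups. For these, the construction of the K\"ulshammer--Puig class \cite[Section 4]{KLLS} gives an isomorphism of $\Out_\F(Q)$-graded algebras
\[
k[N_G(Q,f)/Q]\bar f\ \cong\ k[QC_G(Q)/Q]\bar f\otimes_kk_\alpha\Out_\F(Q),
\]
in which the first tensor factor is a matrix algebra. This matches the modules $W_0$ with $\PS(C_{\Out_\F(Q)}(x),\alpha_Q)$, compatibly with conjugation. Since $\Gamma$ changes only the entry $x$, we obtain $\mathcal E'\cong\K$ as $\Gamma$-sets.
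\end{proof}

\section{Examples and a converse}\label{s:ex}

Suppose that $Q$ is centric but not radical. Applying Lemma \ref{l:pair} with $R=O_p(\Out_\F(Q))$ gives an equivariant bijection between the parts of $\M_+$ and $\M_-$ lying over the $\F A$-class of $Q$. The same holds for $\M^*$. In particular, if $\F=\F_S(S)$ and $\alpha=0$, then $\M_+\cong\M_-\sqcup\Irr(S)$, while $\K=S^{\cl}$. In the next two examples $\F$ is of this form, and no equivariant bijection $\M_+\cong\M_-\sqcup\K$ exists.

\begin{Ex}
Let $S=\mathbb F_p^3$, with basis $e_1,e_2,e_3$. Let $A\cong C_p\times C_p$ consist of the automorphisms which fix $e_1$ and $e_2$ and send $e_3$ into $e_3+\langle e_1,e_2\rangle$. Then $A$ fixes $p^2$ elements of $S$, but only $p$ characters.
\end{Ex}

\begin{Ex}
Let $p=2$, let $A=\Gamma$, and let
\[
S=\langle x,y\mid x^8=1,\ y^4=x^4,\ yxy^{-1}=x^{-1}\rangle .
\]
Elements outside $\langle x,y^2\rangle$ have order $4$ in $S/[S,S]$, so they are not real. The conjugates of $x^iy^{2j}$ are $x^{\pm i}y^{2j}$. It follows that the rational classes are those of $1$, $x^4$, $x^2$ and $x^2y^2$. However, $S$ has four rational linear characters, and it has two rational characters of degree $2$ coming from quotients $D_8$ and $Q_8$. So $\Gamma$ fixes four classes and at least six characters.
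\end{Ex}

Finally, for a finite group $H$ and $\beta\in H^2(H,k^\times)$, put
\[
\delta(H,\beta)=\ell(k_\beta H)-\sum_R|\PS(N_H(R)/R,\beta)|,
\]
where $R$ runs over the $H$-classes of $p$-subgroups. The block-free form of AWC for twisted group algebras says that $\delta$ is identically zero. The next result is proved without Theorem \ref{t:AWC}. It shows that any proof of $\m=\kk$ is also a proof of this form of AWC.

\begin{Prop}
If $\m(\F,\alpha)=\kk(\F,\alpha)$ for all constrained $\F$ and all compatible families $\alpha$, then $\delta$ is identically zero.
\end{Prop}

\begin{proof}
Suppose that $\delta(H,\beta)\neq0$ with $|H|$ minimal. Then $O_p(H)=1$, because $\delta$ is unchanged on factoring out a normal $p$-subgroup. Since AWC holds for $p$-solvable groups \cite{IN}, the group $H$ is not $p$-nilpotent. So the principal block of $\mathbb F_pH$ has a non-trivial simple module. By connectedness of the block and duality, there is a non-split module $W$ with trivial one-dimensional socle and non-trivial simple head. The module $V=W\oplus\mathbb F_pH$ is faithful, and it has $|V^H|=p^2$ and $|\Irr(V)^H|=p$.

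Let $\F$ be the fusion system of $V\rtimes H$, and let $\alpha$ be the family induced by $\beta$ \cite[Proposition 4.7]{KLLS}. We compute $\m-\m^*$ one centric subgroup $Q$ at a time, taking $A=1$ and $f=1$. Only the radical subgroups contribute, and these contain $V$.

Let $Q>V$. Then $|\Out_\F(Q)|<|H|$, so $\mathsf w=\mathsf l$ for all $\Out_\F(Q)$-sets. By \eqref{e:zw} and Lemmas \ref{l:trace} and \ref{l:fourier}, none of which uses AWC, the contribution of $Q$ is zero.

Now let $Q=V$, so that $\Out_\F(Q)=H$. For an $H$-set $X$, minimality gives $\mathsf w(X,1)=\mathsf l(X,1)-\delta(H,\beta)|X^H|$. As $O_p(H)=1$, the only chain fixed by $H$ has length zero. The same three results, together with Theorem \ref{t:A}, now give
\[
\m(\F,\alpha)-\kk(\F,\alpha)=\delta(H,\beta)\bigl(|V^H|-|\Irr(V)^H|\bigr)\neq0 .\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKO} M. Aschbacher, R. Kessar and B. Oliver, \emph{Fusion systems in algebra and topology}, London Math. Soc. Lecture Note Ser. 391, Cambridge Univ. Press, 2011.

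\bibitem{BLO} C. Broto, R. Levi and B. Oliver, \emph{The homotopy theory of fusion systems}, J. Amer. Math. Soc. 16 (2003), 779--856.

\bibitem{Dade} E. C. Dade, \emph{Counting characters in blocks, 2.9}, in: Representation theory of finite groups (Columbus, OH, 1995), de Gruyter, 1997, 45--59.

\bibitem{Isaacs} I. M. Isaacs, \emph{Character theory of finite groups}, Academic Press, 1976.

\bibitem{IN} I. M. Isaacs and G. Navarro, \emph{Weights and vertices for characters of $\pi$-separable groups}, J. Algebra 177 (1995), 339--366.

\bibitem{KLLS} R. Kessar, M. Linckelmann, J. Lynd and J. Semeraro, \emph{Weight conjectures for fusion systems}, Adv. Math. 357 (2019), 106825. Numbering refers to arXiv:1810.01453, October 2018.

\bibitem{KR} R. Kn\"orr and G. R. Robinson, \emph{Some remarks on a conjecture of Alperin}, J. London Math. Soc. (2) 39 (1989), 48--60.

\bibitem{Navarro98} G. Navarro, \emph{Characters and blocks of finite groups}, London Math. Soc. Lecture Note Ser. 250, Cambridge Univ. Press, 1998.

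\bibitem{Navarro04} G. Navarro, \emph{The McKay conjecture and Galois automorphisms}, Ann. of Math. (2) 160 (2004), 1129--1140.

\bibitem{NT} G. Navarro and P. H. Tiep, \emph{A reduction theorem for the Alperin weight conjecture}, Invent. Math. 184 (2011), 529--565.

\bibitem{OpenAI} OpenAI, \emph{The blockwise Alperin weight conjecture}, preprint, 23 September 2026, github.com/openai/math.

\bibitem{Robinson96} G. R. Robinson, \emph{Local structure, vertices and Alperin's conjecture}, Proc. London Math. Soc. (3) 72 (1996), 312--330.

\bibitem{Robinson04} G. R. Robinson, \emph{Weight conjectures for ordinary characters}, J. Algebra 276 (2004), 761--775.

\end{thebibliography}

\end{document}
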